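\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem-main}{Main Theorem}
\newtheorem*{theorem-simplex}{Theorem~\ref{thm:simplex}}
\newtheorem*{theorem-asymptotic}{Theorem~\ref{thm:asymptotic}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question-motivating}{Motivating Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vr}[2]{\mathrm{VR}(#1;#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Jac}{Jac}
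\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Partitions of the ball, Vietoris--Rips complexes, and volumes of odd maps]{Borsuk partitions of the ball, Vietoris--Rips complexes,\\ and volumes of odd maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ball of diameter one in $\R^d$ can be cut into $d+1$ pieces of smaller diameter.
A problem going back to Hadwiger (1954) asks for the least possible diameter $u_d$ of the largest piece.
The partition given by a regular simplex achieves roughly $1-\frac{1}{2d}$ and has been conjectured to be optimal, while Larman and Tamvakis (1984) proved $u_d\ge 1-O(\frac{\log d}{d})$.
We close this logarithmic gap by showing that $u_d=1-\Theta(\frac1d)$.
A partition determines a discontinuous odd function on the sphere, and we turn that function into a continuous odd map to a Vietoris--Rips complex, similar to one of Adams et al.
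The scale parameter bounds the volume of this map from above, and the Borsuk--Ulam theorem bounds it from below.
As an application, we determine when the chromatic number of a Borsuk graph is linear in the dimension.
We also disprove the simplex conjecture in every dimension $d\ge5$, and we show that it fails asymptotically by a constant factor.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Borsuk~\cite{Borsuk} proved that a ball in $\R^d$ cannot be covered by $d$ sets of smaller diameter, although $d+1$ sets suffice.
Let $u_d$ be the infimum of all $t$ such that the ball of diameter one in $\R^d$ can be covered by $d+1$ sets of diameter at most $t$.
The study of $u_d$ goes back to Hadwiger~\cite{Hadwiger}, and its value is known only for $d\le3$.

The natural candidate is the \emph{simplex cover}, obtained by coning over the facets of an inscribed regular simplex.
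It shows that $u_d\le 1-\frac{1+o(1)}{2d}$, it is optimal for $d=2,3$, and it has been conjectured to be optimal for all $d$.
In the other direction, Larman and Tamvakis~\cite{LT} proved that $u_d\ge 1-O(\frac{\log d}{d})$.
Kalai's survey on Borsuk's problem~\cite{Kalai} records both the conjecture and the problem of closing the logarithmic gap, and we know of no later progress on either.

\begin{question-motivating}
What is the order of magnitude of $1-u_d$, and is the simplex cover optimal?
\end{question-motivating}

One step of our proof resembles an idea of Adams et al.~\cite{Adams}, who used it to bound Gromov--Hausdorff distances between spheres.
A discontinuous odd function on a sphere gives rise to a continuous odd map into a Vietoris--Rips complex, at a scale determined by the jumps of the function, and equivariant topology can then be applied to that map.
To study partitions, we measure how far each piece is from its antipodal image.

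\begin{definition}
\label{def:s}
For $N>d\ge2$, let $s_{d,N}$ be the supremum of all $s\ge0$ such that the unit sphere $S^{d-1}$ can be covered by $N$ sets $A$, each satisfying $\dist(A,-A)\ge 2s$.
\end{definition}

We have $u_d^2=1-s_{d,d+1}^2$; see Section~\ref{ssec:covers}.
A cover by $N$ sets determines an odd function $g$ from $S^{d-1}$ to the set $Y_N\coloneqq\{\pm e_1,\ldots,\pm e_N\}\subset\R^N$.
We define the \emph{separation} of such a function by
\[\sep(g)\coloneqq\tfrac12\inf\{|x-x'| \mid g(x)=-g(x')\}.\]
Our main result bounds this quantity from above.

\begin{theorem-main}
For all $N>d\ge 2$, we have
\begin{align*}
s_{d,N}&\le\sup\{\sep(g)\mid g\colon S^{d-1}\to Y_N\textnormal{ is odd}\}\\
&\le\frac{1}{\sqrt d}\,\min\left\{\sqrt{\frac{\pi eN}{2d}},\ 3\log_2\frac{4N}{d}\right\}.
\end{align*}
In particular, $u_d^2\ge 1-\frac{\pi e(d+1)}{2d^2}$, and hence $u_d=1-\Theta(\frac1d)$.
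\end{theorem-main}

\begin{table}[ht]
\def\arraystretch{1.4}
\begin{tabular}{|l|c|c|}
\hline
 & Previously & This paper\\
\hline
Upper bound on $d(1-u_d)$ & $O(\log d)$ & $\frac{\pi e}{4}+o(1)\approx 2.135$\\
\hline
Lower bound on $d(1-u_d)$ & $\frac12-o(1)$ & $1-\frac{1}{\sqrt5}-o(1)\approx0.553$\\
\hline
Is the simplex cover optimal? & yes for $d=2,3$ & no for every $d\ge5$\\
\hline
\end{tabular}
\medskip
\caption{Covering the ball by $d+1$ sets.
The new entries come from the Main Theorem, Theorem~\ref{thm:asymptotic}, and Theorem~\ref{thm:simplex}, in that order.}
\end{table}

The first inequality is a translation between covers and functions, and the content lies in the second.
The relevant Vietoris--Rips complex of $Y_N$ is a sphere of dimension $N-1>d-1$.
Odd maps from $S^{d-1}$ into it do exist, so in contrast with~\cite{Adams} the map itself is no contradiction.
We therefore keep more information: the scale $\sep(g)$ becomes a Lipschitz bound on each coordinate of the map, and so an upper bound on its volume.
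Applying the Borsuk--Ulam theorem to every linear projection of the map gives a lower bound on the same volume.
Bounding the measure of each piece separately gives only $s_{d,N}\le\sqrt{2\ln N/d}$, which is where the logarithm came from.

We complement the Main Theorem with two constructions.
The first, in Section~\ref{sec:simplex}, disproves the conjecture.

\begin{theorem}
\label{thm:simplex}
For every $d\ge5$, the ball in $\R^d$ can be covered by $d+1$ sets whose diameters are all strictly smaller than the diameter of the sets in the simplex cover.
\end{theorem}

That construction is a small perturbation of the simplex cover.
The second, in Section~\ref{sec:asymptotic}, gains a constant factor in high dimensions.

\begin{theorem}
\label{thm:asymptotic}
We have $\liminf_{d\to\infty}d(1-u_d)\ge 1-\frac1{\sqrt5}>\frac12$.
\end{theorem}

Sections~\ref{sec:related} and~\ref{sec:background} review earlier work and the tools we use.
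Section~\ref{sec:main} proves the Main Theorem, and Section~\ref{sec:known} compares it with the known covers and applies it to Borsuk graphs.
We do not decide the conjecture for $d=4$, nor do we find the exact constant in $1-u_d=\Theta(\frac1d)$.
These and other questions are collected in Section~\ref{sec:conclusion}.

\section{Related work}
\label{sec:related}

\subsection*{Partitions of the ball}
Borsuk asked whether every bounded set in $\R^d$ splits into $d+1$ parts of smaller diameter, and Kahn and Kalai~\cite{KK} showed that the answer is no.
For the ball the answer is yes, and the issue is quantitative~\cite{Hadwiger,LT,Kalai}.
The diameter of the sets in the simplex cover was computed by Santal\'o~\cite{Santalo}.

\subsection*{Covers by caps}
If the sets in Definition~\ref{def:s} are required to be spherical caps, then the problem is to maximize the inradius of a polytope with $N$ vertices on the sphere.
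For $2d\le N\le 2^d$ the answer has order $\sqrt{\log(N/d)/d}$, by work of B\'ar\'any and F\"uredi~\cite{BF}, Carl and Pajor~\cite{CP}, and Gluskin~\cite{Gluskin}.
Ball and Pajor~\cite{BP} related such estimates to Vaaler's theorem~\cite{Vaaler} on sections of the cube.
These results concern linear functionals and do not apply to arbitrary sets.

\subsection*{Vietoris--Rips complexes and discontinuous functions}
Dubins and Schwarz~\cite{DS} quantified the discontinuity of odd functions from a sphere to a sphere of lower dimension.
Adams et al.~\cite{Adams} extended their result by passing to Vietoris--Rips complexes with a partition of unity.
Lemma~\ref{lem:vr} resembles that construction, with a Lipschitz constant recorded.
Our passage from covers to odd functions imitates the ``helmet trick'' of Lim, M\'emoli, and Smith~\cite{LMS}.

\subsection*{Volumes of odd maps}
Combining the Borsuk--Ulam theorem with Crofton's formula is a known method in the study of waist inequalities; see Akopyan, Hubard, and Karasev~\cite{AHK}.
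Klartag~\cite{Klartag} obtained a nonlinear version of Vaaler's theorem by transporting Gromov's Gaussian waist inequality~\cite{Gromov} to the cube.
Lemma~\ref{lem:volume} puts these two ideas together, and we do not regard it as new.
Its use for partitions appears to be new.

\subsection*{Other borrowed ideas}
The geometrically distributed thresholds in Section~\ref{sec:main} are modeled on the graph decompositions of Linial and Saks~\cite{LS}.
The perturbation in Section~\ref{sec:simplex} follows the pattern of the second-order stress test for tensegrity frameworks, due to Connelly and Whiteley~\cite{CW}.

\section{Background and notation}
\label{sec:background}

We use the following conventions.
\begin{itemize}
\item As in~\cite{Adams}, \emph{maps} are continuous, whereas \emph{functions} need not be.
\item We write $|x|$ for the Euclidean norm, $B^d$ for the closed unit ball in $\R^d$, and $S^{d-1}$ for its boundary. Distances in $\R^d$, including those on the sphere, are Euclidean.
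\item A \emph{$\Z/2$ metric space} is a metric space with an isometric involution $y\mapsto-y$. A function $g$ is \emph{odd} if $g(-x)=-g(x)$ for all $x$.
\item We write $\cH^m$ for $m$-dimensional Hausdorff measure, and $[n]$ for $\{1,\ldots,n\}$.
\end{itemize}

\subsection{Background on covers of the ball}
\label{ssec:covers}

Unit vectors satisfy $|x-y|^2+|x+y|^2=4$.
Hence every nonempty $A\subseteq S^{d-1}$ satisfies
\begin{equation}
\label{eq:parallelogram}
\diam(A)^2+\dist(A,-A)^2=4.
\end{equation}
A cover of $B^d$ restricts to a cover of $S^{d-1}$.
Conversely, the cone $\{tx\mid x\in A,\ 0\le t\le1\}$ has diameter $\max\{1,\diam(A)\}$.
If $d\ge2$ and $d+1$ sets cover $S^{d-1}$, then one of them contains two of the $2d$ points $\pm e_j$, so coning does not change the largest diameter.
It therefore suffices to study covers of the sphere, and~\eqref{eq:parallelogram} gives $u_d^2=1-s_{d,d+1}^2$.

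\subsection{Background on Borsuk--Ulam theorems and volume}

We need the following form of the Borsuk--Ulam theorem; see~\cite[\S4]{Deimling}.

\begin{theorem}[Borsuk]
\label{thm:bu}
If $U\subset\R^d$ is a bounded open set with $0\in U=-U$, then every odd map $\partial U\to\R^{d-1}$ has a zero.
\end{theorem}

Let $G$ be a locally Lipschitz map from an open set $\Omega\subseteq\R^d$ to $\R^N$, where $N\ge d$.
Its Jacobian $\Jac G\coloneqq\det(dG^{\mathsf T}dG)^{1/2}$ is defined almost everywhere.
We use four standard facts.
\begin{itemize}
\item
By the area and coarea formulas~\cite[3.2.5, 3.2.22]{Federer}, the set $\Sigma_r\coloneqq G(\Omega)\cap rS^{N-1}$ is countably $(d-1)$-rectifiable, up to an $\cH^{d-1}$-null set, for almost every $r>0$, and
\begin{equation}
\label{eq:coarea}
\int_\Omega e^{-\pi|G|^2}\Jac G\ge\int_0^\infty e^{-\pi r^2}\,\cH^{d-1}(\Sigma_r)\,dr.
\end{equation}
\item
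By Crofton's formula~\cite[3.2.48]{Federer}, for each such $r$ we have
\begin{equation}
\label{eq:crofton}
\cH^{d-1}(\Sigma_r)=\tfrac12\,\cH^{d-1}(rS^{d-1})\cdot\mathbb{E}\,\#(\Sigma_r\cap E),
\end{equation}
where $E$ is a uniformly random linear subspace of $\R^N$ of codimension $d-1$.
\item
The inequality of arithmetic and geometric means, applied to the eigenvalues of $dG^{\mathsf T}dG$, gives
\begin{equation}
\label{eq:amgm}
\Jac G\le\Big(\frac1d\sum_{i=1}^N|\nabla G_i|^2\Big)^{d/2}.
\end{equation}
\item
Since $e^{-d/2}\vol(B^d)\le\int_{\R^d}e^{-d|x|^2/2}\,dx$, we have
\begin{equation}
\label{eq:ball}
\vol(B^d)\le(2\pi e/d)^{d/2}.
\end{equation}
\end{itemize}

\subsection{Background on Vietoris--Rips complexes}

Let $Y$ be a finite metric space.
The simplices of the \emph{Vietoris--Rips complex} $\vr{Y}{r}$ are the nonempty subsets of $Y$ of diameter at most $r$.
A point of its geometric realization is a nonnegative weight vector $(w_y)_{y\in Y}$ whose support is a simplex.
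The weights are usually normalized by $\sum_yw_y=1$.
We instead normalize by $\max_yw_y=1$, which gives a homeomorphic space.
If $Y$ is a $\Z/2$ metric space, then the involution acts on $\vr{Y}{r}$ by permuting the weights.

The simplices of $\vr{Y_N}{\sqrt2}$ are the subsets of $Y_N$ with no antipodal pair.
With our normalization, the odd map $w\mapsto(w_{e_i}-w_{-e_i})_{i\in[N]}$ identifies this complex with the boundary of the cube $[-1,1]^N$.

\section{Proof of the Main Theorem}
\label{sec:main}

The proof rests on two lemmas.
The first replaces an odd function by an odd map into a Vietoris--Rips complex.

\begin{lemma}
\label{lem:vr}
Let $Y$ be a finite $\Z/2$ metric space, let $s>0$, and let $g\colon S^{d-1}\to Y$ be an odd function with $d_Y(g(x),g(x'))\le r$ whenever $|x-x'|<2s$.
For $y\in Y$ and $x\in\R^d$, set
\[w_y(x)\coloneqq\max\left\{0,\,1-\tfrac1s\dist(x,g^{-1}(y))\right\},\]
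with $w_y=0$ if $g^{-1}(y)$ is empty.
Then each $w_y$ is $\frac1s$-Lipschitz, $w_{-y}(-x)=w_y(x)$, and the set $\{y\mid w_y(x)>0\}$ has diameter at most $r$ for every $x\in\R^d$.
On the sphere, $w$ is an odd map $S^{d-1}\to\vr{Y}{r}$.
\end{lemma}

\begin{proof}
Distance functions are $1$-Lipschitz, and $g^{-1}(-y)=-g^{-1}(y)$.
If $w_y(x)$ and $w_{y'}(x)$ are both positive, then $g^{-1}(y)$ and $g^{-1}(y')$ contain points at distance less than $2s$ from each other, so $d_Y(y,y')\le r$.
Finally, $w_{g(x)}(x)=1$ for $x\in S^{d-1}$.
\end{proof}

The second lemma says that an odd disk spanning the cube has at least the volume of a coordinate section.
For linear maps this is Vaaler's theorem.

\begin{lemma}
\label{lem:volume}
Let $N\ge d\ge2$, and let $F\colon B^d\to\R^N$ be an odd Lipschitz map with $\|F(x)\|_\infty\ge1$ for all $x\in S^{d-1}$.
If $\Omega\coloneqq\{x\in B^d\mid\|F(x)\|_\infty<1\}$, then
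\[\int_\Omega\Jac F\ge2^d.\]
\end{lemma}

\begin{proof}
The set $\Omega$ is open in $\R^d$, and $0\in\Omega=-\Omega$.
Let $\varphi\colon(-1,1)\to\R$ be the inverse of $t\mapsto2\int_0^te^{-\pi z^2}dz$.
Then $\varphi$ is odd and $\varphi'=\frac12e^{\pi\varphi^2}$.
Define an odd, locally Lipschitz map $G\colon\Omega\to\R^N$ by $G_i\coloneqq\varphi\circ F_i$.
The $i$-th row of $dG$ is $\frac12e^{\pi G_i^2}$ times the $i$-th row of $dF$.
Hence each $d\times d$ minor is multiplied by a factor of at most $2^{-d}e^{\pi|G|^2}$, and the Cauchy--Binet formula gives
\begin{equation}
\label{eq:transport}
e^{-\pi|G|^2}\Jac G\le2^{-d}\Jac F.
\end{equation}

Fix $r>0$ and let $U\coloneqq\{x\in\Omega\mid|G(x)|<r\}$.
This is a bounded open set with $0\in U=-U$.
On $U$ we have $\|F\|_\infty\le\varphi^{-1}(r)<1$, so the closure of $U$ lies in $\Omega$, and $|G|=r$ on $\partial U$.
Let $E\subset\R^N$ be any linear subspace of codimension $d-1$.
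Applying Theorem~\ref{thm:bu} to the composition of $G$ with the projection $\R^N\to\R^N/E$, we find $x\in\partial U$ with $G(x)\in E$.
Thus $\Sigma_r\cap E$ contains the two points $\pm G(x)$.

By~\eqref{eq:crofton}, we get $\cH^{d-1}(\Sigma_r)\ge\cH^{d-1}(rS^{d-1})$ for almost every $r$.
Now~\eqref{eq:transport} and~\eqref{eq:coarea} give
\[2^{-d}\int_\Omega\Jac F\ge\int_0^\infty e^{-\pi r^2}\,\cH^{d-1}(rS^{d-1})\,dr=\int_{\R^d}e^{-\pi|x|^2}dx=1.\qedhere\]
\end{proof}

\begin{theorem-main}
For all $N>d\ge 2$, we have
\begin{align*}
s_{d,N}&\le\sup\{\sep(g)\mid g\colon S^{d-1}\to Y_N\textnormal{ is odd}\}\\
&\le\frac{1}{\sqrt d}\,\min\left\{\sqrt{\frac{\pi eN}{2d}},\ 3\log_2\frac{4N}{d}\right\}.
\end{align*}
In particular, $u_d^2\ge 1-\frac{\pi e(d+1)}{2d^2}$, and hence $u_d=1-\Theta(\frac1d)$.
\end{theorem-main}

\begin{proof}
\textbf{From a cover to an odd function.}
Suppose $A_1,\ldots,A_N$ cover $S^{d-1}$ and $\dist(A_i,-A_i)\ge2s$ for all $i$.
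From each antipodal pair choose one point $x$, choose $i$ with $x\in A_i$, and set $g(\pm x)\coloneqq\pm e_i$.
Then $g$ is odd and $g^{-1}(\pm e_i)\subseteq\pm A_i$, so $\sep(g)\ge s$.
This proves the first inequality.

\smallskip\noindent\textbf{From an odd function to an odd map.}
Let $g\colon S^{d-1}\to Y_N$ be any odd function with $s\coloneqq\sep(g)>0$.
Lemma~\ref{lem:vr} applies with $r=\sqrt2$.
Define $F\colon\R^d\to[-1,1]^N$ by $F_i\coloneqq w_{e_i}-w_{-e_i}$.
This map is odd and Lipschitz, and it sends $S^{d-1}$ into $\vr{Y_N}{\sqrt2}=\partial[-1,1]^N$.
At every point, at least one of the nonnegative functions $w_{\pm e_i}$ vanishes, and its gradient there is zero if it exists.
Hence $|\nabla F_i|\le\frac1s$ almost everywhere, and $F_i$ is $\frac1s$-Lipschitz.

\smallskip\noindent\textbf{The square root bound.}
Lemma~\ref{lem:volume}, together with~\eqref{eq:amgm} and~\eqref{eq:ball}, gives
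\[2^d\le\Big(\frac{N}{ds^2}\Big)^{d/2}\Big(\frac{2\pi e}{d}\Big)^{d/2},\qquad\text{that is,}\qquad s^2\le\frac{\pi eN}{2d^2}.\]

\smallskip\noindent\textbf{The logarithmic bound.}
We modify $F$ so that few of its coordinates vary at a typical point of $\Omega$.
Let $L\coloneqq\lceil\log_2(N/d)\rceil$.
Choose $\ell_1,\ldots,\ell_N\in\{0,\ldots,L\}$ independently, with $\mathbb{P}(\ell_i=0)=2^{-L}$ and $\mathbb{P}(\ell_i=k)=2^{k-1-L}$ for $1\le k\le L$.
Set
\[\widetilde F_i\coloneqq\sgn(F_i)\max\{0,\,(L+1)|F_i|-\ell_i\}.\]
Each $\widetilde F_i$ is odd and $\frac{L+1}{s}$-Lipschitz, and $\|\widetilde F\|_\infty\ge1$ on $S^{d-1}$.
So Lemma~\ref{lem:volume} applies to $\widetilde F$ for every choice of the $\ell_i$.
Let $\Omega$ be the corresponding random set.

Fix $x\in B^d$ and put $k_i\coloneqq\lfloor(L+1)|F_i(x)|\rfloor$.
Then $x\in\Omega$ if and only if $\ell_i\ge k_i$ for all $i$.
If $\ell_i>k_i$, then $\widetilde F_i$ vanishes near $x$.
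Let $\nu(x)$ be the number of $i$ with $\ell_i=k_i$.
Using~\eqref{eq:amgm} and the inequality $t\le4^t/(e\ln4)$ with $t=\nu/d$, we obtain almost everywhere on $\Omega$ that
\[\Jac\widetilde F\le\Big(\frac{L+1}{s}\Big)^d\Big(\frac{\nu}{d}\Big)^{d/2}\le\Big(\frac{L+1}{s}\Big)^d\frac{2^{\nu}}{(e\ln4)^{d/2}}.\]

We have $\mathbf 1_\Omega(x)\,2^{\nu(x)}=\prod_iZ_i$, where $Z_i$ equals $0$, $2$, or $1$ according as $\ell_i$ is less than, equal to, or greater than $k_i$.
The $Z_i$ are independent, and
\[\mathbb{E}Z_i=1-\mathbb{P}(\ell_i<k_i)+\mathbb{P}(\ell_i=k_i)=\begin{cases}1+2^{-L}&\text{if }k_i=0,\\1&\text{if }1\le k_i\le L,\\0&\text{if }k_i=L+1.\end{cases}\]
So the product has expectation at most $(1+2^{-L})^N\le e^d$.
Taking expectations in Lemma~\ref{lem:volume} and using~\eqref{eq:ball}, we find
\[2^d\le\Big(\frac{L+1}{s}\Big)^d\frac{e^d}{(e\ln4)^{d/2}}\Big(\frac{2\pi e}{d}\Big)^{d/2}.\]
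Therefore $s\sqrt d\le e\sqrt{\pi/(2\ln4)}\,(L+1)\le3(L+1)\le3\log_2(4N/d)$.

\smallskip
The bound on $u_d$ is the case $N=d+1$ of the square root bound.
The simplex cover gives the matching order; see~\eqref{eq:simplex-value}.
\end{proof}

\section{Known lower bounds on $s_{d,N}$}
\label{sec:known}

We now describe two known covers.
They show that the Main Theorem has the right order whenever $N=O(d)$.
We treat the simplex cover in detail, since Section~\ref{sec:simplex} needs to know exactly where its diameter is attained.

Identify $\R^d$ with $H\coloneqq\{x\in\R^{d+1}\mid\sum_jx_j=0\}$.
The simplex cover consists of the sets
\[\Delta_i\coloneqq\{x\in S^{d-1}\mid x_i\ge x_j\text{ for all }j\},\qquad i\in[d+1].\]
Put $a\coloneqq\lfloor d/2\rfloor+1$ and $b\coloneqq\lceil d/2\rceil+1$, so that $a+b=d+2$, and put
\[c_d\coloneqq\sqrt{(1-\tfrac1a)(1-\tfrac1b)}.\]
Let $K_d$ be the graph whose vertices are the subsets of $[d+1]$ of size $a$ or $b$, with $I\sim J$ if $|I\cap J|=1$ and $I\cup J=[d+1]$.
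The neighbors of $I$ are the $|I|$ sets $I^c\cup\{i\}$ with $i\in I$.
Two steps can exchange any element of $I$ for any element of $I^c$, so $K_d$ is connected.

For a vertex $I$, let $v_I\in S^{d-1}$ be the normalized projection to $H$ of the indicator vector $\mathbf 1_I$.
For $I\sim J$, a direct computation gives
\begin{equation}
\label{eq:vIvJ}
\ip{v_I}{v_J}=-\sqrt{(1-\tfrac1{|I|})(1-\tfrac1{|J|})}=-c_d.
\end{equation}
The first equality uses only that $I$ and $J$ cover the ground set and share one element.
Let $W_I$ and $T_I$ be the subspaces of $H$ consisting of the vectors supported on $I$ and on $I^c$, respectively.
Then $H=\R v_I\oplus T_I\oplus W_I$ is an orthogonal decomposition.
Near $v_I$ we use the components $t\in T_I$ and $n\in W_I$ as coordinates on the sphere.

\begin{lemma}
\label{lem:simplex}
Let $d\ge2$.
\begin{enumerate}
\item If $I\sim J$, then $T_I$ is orthogonal to $v_J$ and to $T_J$.
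The map $n\mapsto(\ip{n}{v_J})_{J\sim I}$ is an isomorphism from $W_I$ onto the space of $|I|$-tuples with sum zero.
\item The minimum of $\ip xy$ on $\Delta_i\times\Delta_i$ is $-c_d$.
It is attained exactly at the pairs $(v_I,v_J)$ with $I\sim J$ and $I\cap J=\{i\}$.
\item There is $\kappa>0$ such that every $(x,y)\in\Delta_i\times\Delta_i$ close enough to such a pair, with coordinates $(t,n)$ and $(t',n')$, satisfies
\[\ip xy\ge-c_d+\kappa\left(|t|^2+|t'|^2+|n|+|n'|\right).\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $v_J$ is constant on $I^c\subset J$, and that $I^c$ and $J^c$ are disjoint.
If $n\in W_I$ and $I\cap J=\{i\}$, then $\ip n{v_J}=\gamma n_i$, where $\gamma>0$ depends only on $d$ and $|J|$.

For (2), let $(x,y)$ be a minimizer and write $\ip xy=-\mu$.
Then $x_i,y_i>0$, so $\mu<1$, and $\mu\ge c_d>0$ by~\eqref{eq:vIvJ}.
Let $j\ne i$, and replace $x$ by the normalized projection to $H$ of $x+\varepsilon e_j$.
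This point stays in $\Delta_i$ for small $\varepsilon<0$, and also for small $\varepsilon>0$ if $x_j<x_i$.
The derivative of the inner product at $\varepsilon=0$ is $y_j+\mu x_j$.
Hence $y_j+\mu x_j\le0$, with equality if $x_j<x_i$.
Likewise $x_j+\mu y_j\le0$, with equality if $y_j<y_i$.

Put $I\coloneqq\{j\mid x_j=x_i\}$ and $J\coloneqq\{j\mid y_j=y_i\}$.
The inequalities show that $I\cap J=\{i\}$.
The equalities show that $x$ and $y$ vanish outside $I\cup J$, that $x$ is constant on $J\setminus\{i\}$, and that $y$ is constant on $I\setminus\{i\}$.
So the first equality of~\eqref{eq:vIvJ}, for the ground set $I\cup J$, gives $\mu^2=(1-\frac1{|I|})(1-\frac1{|J|})$.
Since $|I|+|J|\le d+2$, this is at most $c_d^2$, with equality only if the two sizes are $a$ and $b$.

For (3), write $x=\xi v_I+t+n$ and $y=\xi'v_J+t'+n'$, with $\xi$ and $\xi'$ close to $1$.
By (1),
\[\ip xy+c_d=c_d(1-\xi\xi')+\xi'\ip n{v_J}+\xi\ip{v_I}{n'}+\ip t{n'}+\ip n{t'}+\ip n{n'}.\]
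Here $1-\xi\xi'\ge1-\frac12(\xi^2+\xi'^2)\ge\frac12(|t|^2+|t'|^2)$.
On $I$ the vectors $x$ and $n$ differ by a constant, so $n_i$ is the largest entry of $n$.
As the entries of $n$ sum to zero, $n_i\ge|n|/|I|$.
Thus $\ip n{v_J}\ge\gamma|n|/|I|$, and similarly for $n'$.
The last three terms are $o(|n|+|n'|)$.
\end{proof}

Part (2) recovers Santal\'o's value for the diameter, and with~\eqref{eq:parallelogram} it gives
\begin{equation}
\label{eq:simplex-value}
s_{d,d+1}^2\ge\frac{1-c_d}{2}=\frac{1+o(1)}{d}.
\end{equation}

The second cover uses caps, and we describe it in the language of graph colorings.
For $0<s\le1$, the \emph{Borsuk graph} $\mathrm{Bor}(d,s)$ has vertex set $S^{d-1}$, with $x$ adjacent to $y$ if $|x+y|<2s$.
Its independent sets are the sets $A$ with $\dist(A,-A)\ge2s$.
By Borsuk's theorem its chromatic number is at least $d+1$.

\begin{corollary}
\label{cor:borsuk-graph}
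For $d\ge2$ we have $\chi(\mathrm{Bor}(d,s))\ge\frac d4\cdot2^{s\sqrt d/3}$.
If $s=s(d)$ and $d\to\infty$, then $\chi(\mathrm{Bor}(d,s))=O(d)$ if and only if $s=O(1/\sqrt d)$.
\end{corollary}

\begin{proof}
The inequality restates the logarithmic bound in the Main Theorem, and it gives one implication.
For the other, fix $k\le d$ and split the coordinates of $\R^d$ into $m=\lceil d/k\rceil\le2d/k$ blocks of size at most $k$.
In the unit sphere of each block choose a $1$-net with at most $3^k$ points.
Every $x\in S^{d-1}$ has a block of norm at least $1/\sqrt m$, so $\ip xv\ge1/(2\sqrt m)$ for some net point $v$.
The resulting caps color $\mathrm{Bor}(d,s)$ with at most $3^kd$ colors whenever $s\le\sqrt{k/(8d)}$.
\end{proof}

\begin{remark}
\label{rem:measure}
By the isodiametric inequality on the sphere, a set $A$ with $\dist(A,-A)\ge2s$ has normalized measure at most that of the cap $\{x_1\ge s\}$, which is at most $e^{-ds^2/2}$.
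This gives $s_{d,N}\le\sqrt{2\ln N/d}$.
The Main Theorem is stronger for $N\le d\,e^{c\sqrt{\ln d}}$, where $c>0$ is an absolute constant and $d$ is large.
\end{remark}

\section{Improving the simplex cover in every dimension $d\ge5$}
\label{sec:simplex}

\begin{theorem-simplex}
For every $d\ge5$, the ball in $\R^d$ can be covered by $d+1$ sets whose diameters are all strictly smaller than the diameter of the sets in the simplex cover.
\end{theorem-simplex}

We will move the points $v_I$ so that the diameters $|v_I-v_J|$ are unchanged to first order and shrink to second order.
The next lemma supplies the velocities.
For a family $q=(q_I)$ of vectors in $H$ indexed by the vertices of $K_d$, define
\[\cE_{IJ}(q)\coloneqq\ip{q_I}{q_J}+\tfrac{c_d}2\left(|q_I|^2+|q_J|^2\right),\]
and let $\cE(q)$ be the sum of $\cE_{IJ}(q)$ over the edges of $K_d$.

\begin{lemma}
\label{lem:flex}
For $d\ge5$ there is a family $q$, with $q_I\perp v_I$ for all $I$, such that
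\begin{enumerate}
\item[(a)] $\ip{q_I}{v_J}+\ip{v_I}{q_J}=0$ whenever $I\sim J$,
\item[(b)] $\sum_{J\sim I}(q_J+c_d\,q_I)$ is orthogonal to $T_I$ for every $I$, and
\item[(c)] $\cE(q)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma\coloneqq\mathrm{Sym}\{1,2,3\}\times\mathrm{Sym}\{4,5\}$ act on $[d+1]$, on $H$, and on $K_d$.
Call a family $q$ \emph{alternating} if $q_{\sigma I}=\sgn(\sigma)\,\sigma q_I$ for all $\sigma\in\Gamma$ and all $I$.

\smallskip\noindent\textbf{The form $\cE$ is positive definite on alternating families.}
Let $q$ be alternating, and for $k,l\in[d+1]$ let $m_{kl}$ be the sum of $(q_I)_k$ over all $I$ with $|I|=a$ and $l\in I$.
Then $m_{\sigma k,\sigma l}=\sgn(\sigma)m_{kl}$.
Any two indices $k,l$ are both fixed by some transposition in $\Gamma$, so $m_{kl}=0$.
In other words, each coordinate of $q$, viewed as a function on $a$-element sets, is orthogonal to all of the functions $I\mapsto\mathbf 1_I(l)$.

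Let $M$ be the adjacency matrix of $K_d$ with columns indexed by $a$-element sets and rows by $b$-element sets.
Then $M^{\mathsf T}M$ is $a$ times the identity plus the adjacency matrix of the Johnson graph $J(d+1,a)$.
That graph has eigenvalues $(a-j)(b-1-j)-j$ for $0\le j\le\min\{a,b-1\}$, and the eigenspaces for $j=0,1$ together are the span of the functions $I\mapsto\mathbf 1_I(l)$; see~\cite[\S9.1]{BCN}.
So $M^{\mathsf T}M$ has eigenvalues $(a-j)(b-j)$, and only those with $j\ge2$ occur in the coordinates of $q$.

Write $Q_a^2\coloneqq\sum_{|I|=a}|q_I|^2$ and $Q_b^2\coloneqq\sum_{|J|=b}|q_J|^2$.
We obtain
\[\sum_{|I|=a}\ \sum_{J\sim I}\cE_{IJ}(q)\ge\tfrac{c_d}2\left(aQ_a^2+bQ_b^2\right)-\sqrt{(a-2)(b-2)}\,Q_aQ_b.\]
Since $c_d\sqrt{ab}=\sqrt{(a-1)(b-1)}$, the right side is positive for $q\ne0$.
The left side is $\cE(q)$ if $a\ne b$, and $2\cE(q)$ if $a=b$.

\smallskip\noindent\textbf{A nonzero alternating family satisfying (a).}
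As $a,b\ge3$, there is an edge $I_0\sim J_0$ with $I_0\cap J_0=\{3\}$, $\{1,4\}\subset I_0$, and $\{2,5\}\subset J_0$.
Let $[I,J]$ denote the function on directed edges that is $1$ on $(I,J)$, is $-1$ on $(J,I)$, and is $0$ elsewhere.
Set
\[\omega\coloneqq\sum_{\sigma\in\Gamma}\sgn(\sigma)\,[\sigma I_0,\sigma J_0].\]
The twelve directed edges $(\sigma I_0,\sigma J_0)$ are distinct.
None is the reverse of another, because the element $6$ is fixed by $\Gamma$ and lies in exactly one of $I_0$ and $J_0$.
This is where we use $d\ge5$, and it shows that $\omega\ne0$.

The function $I\mapsto\sum_{J\sim I}\omega(I,J)$ changes sign under each transposition in $\Gamma$.
Every $I$ is fixed by a transposition in $\mathrm{Sym}\{1,2,3\}$, so this function is zero.
By Lemma~\ref{lem:simplex}(1) there are unique vectors $n_I\in W_I$ with $\ip{n_I}{v_J}=\omega(I,J)$ for all $J\sim I$.
The family $n=(n_I)$ is nonzero, it is alternating by uniqueness, and it satisfies (a) since $\omega$ is antisymmetric.

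\smallskip\noindent\textbf{Arranging (b).}
Among alternating families $t$ with $t_I\in T_I$ for all $I$, choose the one minimizing $\cE(n+t)$, and let $q\coloneqq n+t$.
Then $q_I\perp v_I$, and (a) persists because $T_I\perp v_J$.
The family $q$ is nonzero and alternating, which gives (c).
The vectors in (b) are the components of the gradient of $\cE$ at $q$.
The projection of this gradient to $\bigoplus_IT_I$ is alternating.
By minimality it is orthogonal to every alternating family in $\bigoplus_IT_I$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Let $Q$ and $P$ be smooth tangent vector fields on $S^{d-1}$, to be chosen below, and define
\[\Phi_\varepsilon(x)\coloneqq\frac{x+\varepsilon Q(x)+\varepsilon^2P(x)}{|x+\varepsilon Q(x)+\varepsilon^2P(x)|}.\]
This map is homotopic to the identity and hence surjective, so the sets $\Phi_\varepsilon(\Delta_i)$ cover the sphere.
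Uniformly in $x$ and $y$, we have
\[\ip{\Phi_\varepsilon(x)}{\Phi_\varepsilon(y)}=\ip xy+\varepsilon h_1(x,y)+\varepsilon^2h_2(x,y)+O(\varepsilon^3),\]
where
\begin{align*}
h_1&=\ip{Q(x)}y+\ip x{Q(y)},\\
h_2&=\ip{P(x)}y+\ip x{P(y)}+\ip{Q(x)}{Q(y)}-\tfrac12\ip xy\left(|Q(x)|^2+|Q(y)|^2\right).
\end{align*}

\noindent\textbf{Choosing $Q$.}
Take $q$ from Lemma~\ref{lem:flex}.
By (b) and Lemma~\ref{lem:simplex}(1), there is a linear map $\Lambda_I\colon T_I\to W_I$ with
\[\ip{\Lambda_It}{v_J}=-\ip t{q_J+c_d\,q_I}\qquad\text{for all }J\sim I.\]
For $x$ near $v_I$ with coordinates $(t,n)$, let $Q(x)$ be the projection of $q_I+\Lambda_It$ to $x^\perp$.
The points $v_I$ are distinct, so we may extend $Q$ smoothly to the sphere.
Then $Q(v_I)=q_I$, and the derivative of $Q$ at $v_I$ in the direction $t\in T_I$ is $\Lambda_It-\ip t{q_I}v_I$.

Let $I\sim J$.
By (a), we have $h_1(v_I,v_J)=0$.
The derivative of $h_1$ at this pair, as $x$ moves in the direction $t\in T_I$, is
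\[\ip{\Lambda_It}{v_J}+c_d\ip t{q_I}+\ip t{q_J}=0,\]
and the same holds as $y$ moves along $T_J$.
Near $(v_I,v_J)$ we therefore have
\begin{equation}
\label{eq:h1}
h_1=O\left(|t|^2+|t'|^2+|n|+|n'|\right).
\end{equation}

\noindent\textbf{Choosing $P$.}
Consider the linear map that sends $(p_I)\in\bigoplus_IW_I$ to the function $\{I,J\}\mapsto\ip{p_I}{v_J}+\ip{v_I}{p_J}$ on the edges of $K_d$.
By Lemma~\ref{lem:simplex}(1), a function is orthogonal to its image if and only if it is constant on the edges at each vertex.
Since $K_d$ is connected, the image is the space of all functions with sum zero.
Hence we can choose $(p_I)$ so that, on every edge,
\[\ip{p_I}{v_J}+\ip{v_I}{p_J}+\cE_{IJ}(q)=\delta\coloneqq\frac{\cE(q)}{\#\{\text{edges of }K_d\}}.\]
Let $P$ be any smooth tangent field with $P(v_I)=p_I$.
Then $h_2(v_I,v_J)=\delta$ whenever $I\sim J$, and $\delta>0$ by (c).

\smallskip\noindent\textbf{Bounding the diameters.}
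Fix $i$.
Choose an open neighborhood $U$ in $\Delta_i\times\Delta_i$ of the finite set of minimizers of $\ip xy$, so small that Lemma~\ref{lem:simplex}(3), the estimate~\eqref{eq:h1}, and the bound $h_2\ge\delta/2$ all hold on $U$.
Let $\varepsilon>0$ be small.
On $U$ we have $\ip xy+\varepsilon h_1\ge-c_d$, and so
\[\ip{\Phi_\varepsilon(x)}{\Phi_\varepsilon(y)}\ge-c_d+\tfrac\delta2\varepsilon^2-O(\varepsilon^3)>-c_d.\]
On the compact complement of $U$, the quantity $\ip xy+c_d$ is bounded below by a positive constant, so the strict inequality holds there too.
By compactness, $\diam(\Phi_\varepsilon(\Delta_i))<\diam(\Delta_i)$.
One value of $\varepsilon$ works for all $i$, and coning as in Section~\ref{ssec:covers} completes the proof.
\end{proof}

\section{An asymptotically better cover}
\label{sec:asymptotic}

\begin{theorem-asymptotic}
We have $\liminf_{d\to\infty}d(1-u_d)\ge 1-\frac1{\sqrt5}>\frac12$.
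\end{theorem-asymptotic}

We build a cover of $\R^4$ by four antipodal pairs of cones, and then we use one copy of it in each block of four coordinates.

\subsection{Four pairs of cones in $\R^4$}

The cones over the facets of a cube satisfy the following lemma with $\frac12$ in place of $\frac1{\sqrt5}$.

\begin{lemma}
\label{lem:cones}
There are cones $C_1,\ldots,C_4\subset\R^4$ such that the eight cones $\pm C_k$ cover $\R^4\setminus\{0\}$, and $\ip pq\le\frac1{\sqrt5}|p||q|$ for all $p\in C_k$ and $q\in-C_k$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta>0$ satisfy $\alpha^2+\beta^2=1$ and $\alpha/\beta=\frac{1+\sqrt5}2$.
Then $\alpha\beta=\alpha^2-\beta^2=\frac1{\sqrt5}$.
Put $m_{11}=m_{22}\coloneqq\alpha^2/\beta^2$ and $m_{12}=m_{21}\coloneqq\beta^2/\alpha^2$.
For $x,y\in\R^2$, define
\[f_j(x)\coloneqq\Big(\sum_im_{ij}x_i^2\Big)^{1/2},\qquad g_i(y)\coloneqq\Big(\sum_j\frac{y_j^2}{m_{ij}}\Big)^{1/2}=f_i(y_2,y_1).\]
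Set $X\coloneqq\sum_jy_j^2/f_j(x)^2$ for $x\ne0$, and $Y\coloneqq\sum_ix_i^2/g_i(y)^2$ for $y\ne0$.
Consider the cones
\[U\coloneqq\{(x,y)\mid x\ne0,\ X\le1\},\qquad V\coloneqq\{(x,y)\mid y\ne0,\ Y\le1\}.\]
Both are invariant under all sign changes of coordinates.
Let $C_1,C_2$ be the parts of $U$ where $x_1\ge0$ and $\pm x_2\ge0$.
Let $C_3,C_4$ be the parts of $V$ where $y_1\ge0$ and $\pm y_2\ge0$.
These four cones are congruent under signed permutations of the coordinates.

\smallskip\noindent\textbf{Covering.}
It suffices to show that $U\cup V=\R^4\setminus\{0\}$.
Nonzero points with $y=0$ lie in $U$, and those with $x=0$ lie in $V$.
For all other points, the Cauchy--Schwarz inequality gives
\[XY=\sum_{i,j}\frac{x_i^2y_j^2}{f_j^2g_i^2}\le\Big(\sum_{i,j}\frac{m_{ij}x_i^2y_j^2}{f_j^4}\Big)^{1/2}\Big(\sum_{i,j}\frac{x_i^2y_j^2}{m_{ij}g_i^4}\Big)^{1/2}=\sqrt{XY}.\]
So $X\le1$ or $Y\le1$.

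\smallskip\noindent\textbf{A planar inequality.}
Put $\rho_j(x)^2\coloneqq|x|^2+f_j(x)^2$.
We claim that nonzero vectors $x,x'$ in the closed positive quadrant satisfy
\begin{equation}
\label{eq:planar}
f_j(x)f_j(x')-\ip x{x'}\le\tfrac1{\sqrt5}\,\rho_j(x)\rho_j(x').
\end{equation}
By symmetry, take $j=1$.
Since $\rho_1(x)^2=x_1^2/\beta^2+x_2^2/\alpha^2$, we may rescale so that $x=(\beta\cos\theta,\alpha\sin\theta)$ with $\theta\in[0,\frac\pi2]$, and likewise for $x'$.
Then $\rho_1(x)=1$, and $f_1(x)$ is the length of the vector $(\alpha\cos\theta,\beta\sin\theta)$.
Let $z\coloneqq\cos(\theta-\theta')\in[0,1]$.
We have $\ip x{x'}\ge\beta^2z$, and Lagrange's identity gives
\begin{align*}
f_1(x)^2f_1(x')^2&=(\alpha^2\cos\theta\cos\theta'+\beta^2\sin\theta\sin\theta')^2+\alpha^2\beta^2(1-z^2)\\
&\le\alpha^4z^2+\alpha^2\beta^2(1-z^2).
\end{align*}
So the left side of~\eqref{eq:planar} is at most $\alpha\sqrt{\beta^2+(\alpha^2-\beta^2)z^2}-\beta^2z$.
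This function of $z$ is convex and equals $\frac1{\sqrt5}$ at both $z=0$ and $z=1$, which proves the claim.

\smallskip\noindent\textbf{Separation.}
Let $p=(x,y)\in C_1$ and $q=(-x',y')\in-C_1$, so that $(x',y')\in C_1$.
Write $|y_j|=\lambda_jf_j(x)$ and $|y'_j|=\lambda'_jf_j(x')$, where $\sum_j\lambda_j^2\le1$ and $\sum_j\lambda_j'^2\le1$.
Then $\sum_j\lambda_j^2\rho_j(x)^2\le|p|^2$, and similarly for $q$.
Since $\sum_j\lambda_j\lambda_j'\le1$ and $\ip x{x'}\ge0$, we get
\[\ip pq\le\sum_j\lambda_j\lambda'_j\big(f_j(x)f_j(x')-\ip x{x'}\big)\le\tfrac1{\sqrt5}\sum_j\lambda_j\rho_j(x)\,\lambda'_j\rho_j(x')\le\tfrac1{\sqrt5}|p||q|.\qedhere\]
\end{proof}

\subsection{From blocks to a cover by $d+1$ sets}

Using all of the cones $\pm C_k$ in every block would give $2d$ sets.
We use only the cones $C_k$, slightly enlarged.
The part of the sphere that they miss turns out to be far from its antipodal image, so it can serve as the last set.

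\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
Split the coordinates of $\R^d$ into $\lfloor d/4\rfloor$ blocks of size four and at most three blocks of size one.
Let $m$ be the number of blocks, and write $x^B$ for the part of $x$ in a block $B$.
Give each block of size four the cones $C_1,\ldots,C_4$, and give each block of size one the cone $(0,\infty)$.
This makes $d$ cones in total.

Put $\lambda\coloneqq\big(\frac12-\frac1{2\sqrt5}\big)^{1/2}$.
If $C$ is one of these cones, $p\in C$, and $q\in-C$, then Lemma~\ref{lem:cones} gives
\begin{equation}
\label{eq:cone-sep}
|p-q|^2\ge|p|^2+|q|^2-\tfrac2{\sqrt5}|p||q|\ge\lambda^2(|p|+|q|)^2.
\end{equation}
Fix $0<\delta<\lambda$ and let $r\coloneqq\sqrt{(1-\delta)/m}$.
For a cone $C$ in a block $B$, define
\[A_C\coloneqq\{x\in S^{d-1}\mid|x^B-p|\le\delta|p|\text{ for some }p\in C\text{ with }|p|\ge r\}.\]
By~\eqref{eq:cone-sep} and the triangle inequality, $\dist(A_C,-A_C)\ge2r(\lambda-\delta)$.
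Let $A_0$ be the complement in $S^{d-1}$ of these $d$ sets.

Take $x,y\in A_0$, and let $B$ be a block with $|x^B|\ge r$.
The vector $x^B$ lies in none of the cones of $B$, since $x\in A_0$.
Hence $p\coloneqq-x^B$ lies in one of them, say $C$.
As $y\notin A_C$, we have $|y^B+x^B|>\delta|x^B|$.
Summing over all such blocks gives
\[|x+y|^2\ge\delta^2\sum_{|x^B|\ge r}|x^B|^2\ge\delta^2(1-mr^2)=\delta^3.\]

We conclude that $s_{d,d+1}\ge\min\{r(\lambda-\delta),\frac12\delta^{3/2}\}$.
As $d\to\infty$ we have $dr^2\to4(1-\delta)$, so the first term is eventually the smaller one.
Letting $\delta\to0$ afterwards gives $\liminf d\,s_{d,d+1}^2\ge4\lambda^2=2-\frac2{\sqrt5}$.
The theorem follows, since $1-u_d\ge\frac12s_{d,d+1}^2$.
\end{proof}

\section{Conclusion and Questions}
\label{sec:conclusion}

The simplex cover of the ball gives the correct order of $1-u_d$, but it is not optimal for any $d\ge5$, nor is it asymptotically optimal.
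The proof of the first statement shows that the Borsuk--Ulam theorem remains useful when the relevant odd maps exist, since one can still estimate their volume.
Several questions remain.

\begin{question}
Is the simplex cover optimal for $d=4$?
This is now the only undecided dimension.
For $d=4$ the graph $K_d$ is the Petersen graph, and the terms of $\omega$ in the proof of Lemma~\ref{lem:flex} cancel in pairs.
\end{question}

\begin{question}
Does $d(1-u_d)$ converge, and if so, to what?
All of its limit points lie in $[1-\frac1{\sqrt5},\frac{\pi e}4]$.
Larger blocks in Section~\ref{sec:asymptotic} may improve the left endpoint.
\end{question}

\begin{question}
Is $s_{d,N}=O\big(\sqrt{\log(2N/d)/d}\big)$ for all $N>d$, as it is for covers by caps?
The Main Theorem gives a positive answer for $N=O(d)$, and Remark~\ref{rem:measure} gives one for $N\ge d^{1+\Omega(1)}$.
In between, our bound has $\log(2N/d)$ in place of its square root.
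\end{question}

\end{document}
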